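\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\m}{\mathcal}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Higher levels of stability for intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of Erd\H{o}s--Ko--Rado, Hilton--Milner, Han--Kohayakawa and Huang--Peng give the four largest sizes of maximal intersecting $k$-uniform families on $[n]$. Kupavskii found sharp bounds in terms of each of two parameters: the number of sets avoiding a point of maximum degree, and the number of points common to these sets. We prove sharp bounds in terms of both parameters at once, for all $n\ge 2k+1$. As a consequence, for $k\ge5$ we list all maximal intersecting families with at least
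$\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-2\binom{n-k-2}{k-2}+3$ members. There are always at least $k+4$ of them. For families with covering number two we solve the two-parameter problem for all $k\ge4$ and all values of the parameters. For covering number at least three we solve it when $k\ge32$ and the prescribed diversity is less than $k$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[p,q]=\{p,\dots,q\}$, and put $\binom pq=0$ unless $0\le q\le p$. Throughout, $k\ge4$ and $n\ge2k+1$. A family $\m H\subseteq\binom{[n]}k$ is {\it intersecting} if no two of its members are disjoint, and {\it maximal} if no $k$-set can be added without losing this property. Its maximum degree is $\Delta(\m H)$, and its {\it diversity} is $\gamma(\m H)=|\m H|-\Delta(\m H)$. Its {\it covering number} $\tau(\m H)$ is the least size of a set meeting all members. By a {\it subfamily} of a named family we mean a subfamily of an isomorphic copy.

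For an intersecting family $\m M\subseteq\binom{[2,n]}k$, let
\[
\m F(\m M)=\m M\cup\Bigl\{G\in\tbinom{[n]}k:\ 1\in G,\ G\cap M\ne\emptyset\text{ for all }M\in\m M\Bigr\}.
\]
The following special cases will be used.
\begin{itemize}
\item $\m J_l$, for $0\le l\le k-1$: here $\m M=\{[2,k]\cup\{x\}:x\in[k+1,k+l]\}$.
\item $\m G_u$, for $2\le u\le k-1$: here $\m M$ consists of all $k$-subsets of $[2,n]$ containing $[2,u+1]$.
\item $\m K_i$, for $2\le i\le k-1$: here $\m M$ consists of two sets with $k-i$ common points.
\end{itemize}
Thus $\m J_0$ is the full star and $\m J_1$ is the Hilton--Milner family. We have $|\m G_{k-1}|=|\m J_{k-2}|$, $|\m G_2|=|\m G_3|$, and
\begin{align*}
|\m J_l|&=\binom{n-1}{k-1}-\sum_{s=1}^l\binom{n-k-s}{k-s}+l,\\
|\m K_i|&=\binom{n-1}{k-1}-2\binom{n-k-1}{k-1}+\binom{n-k-i-1}{k-1}+2.
\end{align*}

\begin{theorem}[Erd\H{o}s--Ko--Rado \cite{EKR}, Hilton--Milner \cite{HM}, Han--Kohayakawa \cite{HK}]
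Let $\m H$ be intersecting. Then $|\m H|\le|\m J_0|$. If $\m H$ is not a subfamily of $\m J_0$, then $|\m H|\le|\m J_1|$. If it is not a subfamily of $\m J_1$ either, then $|\m H|\le|\m J_2|$.
\end{theorem}

Han and Kohayakawa asked for the next level. Kostochka and Mubayi \cite{KM} found it for large $n$, and Huang and Peng for all $n$.

\begin{theorem}[Huang--Peng \cite{HP}]\label{hp}
Let $\m H$ be intersecting and not a subfamily of $\m J_0$, $\m J_1$ or $\m J_2$ (nor of $\m G_2$ or $\m G_3$ if $k=4$). Then $|\m H|\le|\m K_2|$ if $n\le3k-3$, and $|\m H|\le|\m J_3|$ if $n\ge3k-2$.
\end{theorem}

Ge, Xu and Zhao \cite{GXZ} showed that the levels continue with $\m J_4,\dots,\m J_{k-2}$ when $n>\frac{(5+\sqrt5)k-7}2$. The strongest general results are due to Kupavskii \cite{K18,K24}, who built on \cite{F87,KZ}. He determined the largest size of an intersecting family with diversity at least $y$, for every $y\le\binom{n-4}{k-3}$. He also proved that $|\m H|\le|\m K_{k-t}|$ if the members avoiding a point of maximum degree have at most $t$ common points, where $3\le t\le k-2$. Huang and Kupavskii \cite{HuK} extended the latter result to cross-intersecting families.

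For $k\ge5$, these theorems together list the maximal intersecting families with more than $\min\{|\m J_3|,|\m K_2|\}$ members. To go further one has to control both of Kupavskii's parameters at the same time.

\begin{question}\label{q}
For $n\ge2k+1$, how large can an intersecting family be if it has diversity at least $m$ and is not a subfamily of any $\m J_l$ or of $\m G_{k-1}$?
\end{question}

For $m>n-k$ the exclusions are vacuous, and the question is the one studied by Kupavskii. We answer it for all smaller $m\ge3$. For a graph $\Gamma$ on $[k,n]$, put
\[
\m R(\Gamma)=\m F\bigl(\{[2,k-1]\cup e:e\in E(\Gamma)\}\bigr).
\]
Start from a star with $m-1$ edges. Let $S_m^+$ be obtained by joining two leaves, and $S_m^-$ by joining one leaf to a new vertex. So $S_3^+$ is a triangle and $S_3^-$ is a path with three edges. Our main result is the following.

\begin{theorem}\label{main}
Let $k\ge4$, $n\ge2k+1$ and $3\le m\le k-1$. Let $\m H\subseteq\binom{[n]}k$ be intersecting with $\gamma(\m H)\ge m$. Suppose that $\m H$ is not a subfamily of any $\m J_l$ or of $\m G_{k-1}$ (nor of $\m G_2$ if $k=4$). Then
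\begin{equation}\label{mainbd}
|\m H|\le\binom{n-1}{k-1}-\sum_{s=1}^{m-1}\binom{n-k-s}{k-s}-\binom{n-k-2}{k-2}+m.
\end{equation}
The bound is attained for every $m$. For $m\le k-2$, equality holds if and only if $\m H$ is isomorphic to $\m R(S_m^+)$ or $\m R(S_m^-)$, or $m=4$ and $\m H$ is isomorphic to $\m R(C_4)$.
\end{theorem}

The bound for $m=k-1$ remains the answer to Question \ref{q} up to $m=n-k+1$, since it is attained by a family of that diversity (Remark \ref{rem}). Theorem \ref{main} shows that a maximal family exceeding \eqref{mainbd} is either one of the excluded families or some $\m F(\m M)$ with $|\m M|<m$. For $m=3$ this is an explicit list. Put
\[
\rho=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-2\binom{n-k-2}{k-2}+3 .
\]

\begin{corollary}\label{cor}
Let $k\ge4$ and $n\ge2k+1$.\\
(i) Every intersecting family with more than $\rho$ members is a subfamily of one of
\[
\m J_0,\dots,\m J_{k-1},\quad \m G_{k-1},\quad \m K_2,\dots,\m K_{k-1},\quad\text{or } \m G_2\text{ if }k=4.
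\]
At least $k+2$ of these pairwise non-isomorphic maximal families have more than $\rho$ members, among them $\m J_3$ and $\m K_2$.\\
(ii) If $k\ge5$, the only further maximal intersecting families with at least $\rho$ members are $\m R(S_3^+)$ and $\m R(S_3^-)$. Each has exactly $\rho$ members.
\end{corollary}

So for $k\ge5$ the $k+4$ largest maximal intersecting families are known for every $n\ge2k+1$, and their order can be read off from the formulas above. This contains Theorem \ref{hp}, and continues the levels of \cite{GXZ} with no restriction on $n$. It also shows that at $n=2k+1$ the families $\m K_3,\dots,\m K_{k-1}$, which then have the same size as $\m K_2$, must be added to the equality cases stated in \cite{HP}.

The same method settles the general two-parameter problem for covering number two. Let $\m L(z)$ consist of the first $z$ sets of $\binom{[2,n]}k$ in lexicographic order, and let $u(z)$ be the number of points common to them. Put
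\[
z^*=\binom{n-3}{k-2}-\binom{n-k-2}{k-2},\qquad h(y)=\max_{y\le z\le z^*}|\m F(\m L(z))|\quad(1\le y\le z^*).
\]
For $y\le\binom{n-4}{k-3}$, the number $h(y)$ is the largest size of an intersecting family with diversity at least $y$, and it is evaluated in \cite{K18}. For example, $h(y)=|\m J_y|$ for $y\le k-2$.

\begin{theorem}\label{two}
Let $k\ge4$, $n\ge2k+1$, $2\le m\le z^*+1$, $u=u(m-1)$ and $1\le t<u$. Let $\m H$ be intersecting and not a subfamily of $\m G_2$, and let $1$ be a point of maximum degree. If at least $m$ members of $\m H$ avoid $1$, and the members avoiding $1$ have exactly $t$ common points, then
\[
|\m H|\le h(m-1)-\binom{n-k-1}{k-1}+\binom{n-k-1-u+t}{k-1}+1.
\]
The bound is attained for all such $n,k,m,t$.
\end{theorem}

The other values of $m$ and $t\ge1$ are impossible or immediate (Remark \ref{rem}). For $m=2$ the bound is $|\m K_{k-t}|$. This is Kupavskii's bound when $t\ge3$; for $t=1$ compare Frankl \cite{F24}. The case $t=0$ corresponds to covering number at least three.

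\begin{theorem}\label{three}
Let $k\ge32$, $n\ge2k+1$ and $3\le m\le k-1$. If $\m H$ is intersecting with $\tau(\m H)\ge3$ and $\gamma(\m H)\ge m$, then
\[
|\m H|\le|\m J_{m-1}|-\binom{n-k-1}{k-1}+\binom{n-2k}{k-1}+1,
\]
and the bound is attained.
\end{theorem}

The case $m=3$ is known for all $k\ge4$ by work of Frankl and Wang (see \cite{FW} and its references). Zhang \cite{Z} found the second largest size of a maximal family with $\tau\ge3$, and the families attaining our bound appear in his paper.

As in \cite{F87,K18}, we pass to shadows. The main tool is a lower bound for the shadow of a family with given size and given union (Lemma \ref{shadow}). Such bounds go back to M\"ors \cite{Mors}, and the lemma should be regarded as a form of his theorem. We do not claim it as new, but we prove the form we need. The case of three sets is also covered by a shadow estimate in \cite{GXZ}.

Section \ref{sec2} proves the results above from two lemmas, which are proved in Section \ref{sec3}.

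\section{Proofs of the main results}\label{sec2}

Put $r=n-k-1$ and $a=k-1$, so that $r>a\ge3$. For a family $\m D$ of $r$-sets, $\partial\m D$ is the family of $a$-sets contained in some member. Let $\m C_s(z)$ be the first $z$ sets of size $s$ in colexicographic order. Define
\[
\sigma(z)=|\partial\m C_r(z)|,\qquad \lambda(z)=\sigma(z)-z,\qquad c(x)=\binom ra-\binom{r-x}a .
\]
Let $\sigma'(z)$ be the number of $(a-1)$-sets contained in some member of $\m C_{r-1}(z)$. For $z\ge1$, let $j(z)$ be the least $j\ge0$ with $z\le\binom{r+j}r$. Thus the union of $\m C_r(z)$ is $[r+j(z)]$.

We use the following known results, and the fact that shifting does not enlarge shadows (see \cite{Fshift}).

\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]
Among families of $z$ sets of size $s$, the family $\m C_s(z)$ has the smallest shadow on every level. Its shadows are again initial segments.
\end{theorem}

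\begin{theorem}[Hilton--Milner \cite{HM}]\label{cross}
Let $N\ge2s$, and let $\m A,\m A'\subseteq\binom{[N]}s$ be non-empty. If every member of $\m A$ meets every member of $\m A'$, then $|\m A|+|\m A'|\le\binom Ns-\binom{N-s}s+1$.
\end{theorem}

\begin{theorem}[Frankl \cite{F87}]\label{frankl}
If $\m H$ is intersecting and $\Delta(\m H)\le\binom{n-1}{k-1}-\binom{n-4}{k-1}$, then $|\m H|\le\binom{n-1}{k-1}-\binom{n-4}{k-1}+\binom{n-4}{k-3}$.
\end{theorem}

\begin{fact}\label{num}
(i) For $j\ge1$ and $0\le y\le\binom{r+j-1}{r-1}$,
\[
\sigma\Bigl(\tbinom{r+j-1}r+y\Bigr)=\tbinom{r+j-1}a+\sigma'(y).
\]
(ii) Let $\beta_l=\binom{r-l}{a-l}$, so that $\beta_0>\dots>\beta_a=1$ and $\beta_l=0$ for $l>a$. Then $\sigma(z)=\beta_0+\dots+\beta_{z-1}$ for $z\le r+1$, and $\sigma'(z)=\beta_1+\dots+\beta_z$ for $z\le r$. Hence $\lambda(0)<\dots<\lambda(a)$, and $\lambda(z)>\lambda(a-1)=\lambda(r+1)$ for $a\le z\le r$.\\
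(iii) We have $c(x)=\sum_{l=1}^x\binom{r-l}{a-1}$, so $c$ is non-decreasing and concave. Also $c(2)>c(1)=\beta_1\ge3$, and each term after the first is at most $\binom{r-2}{a-1}\le c(1)-1$.\\
(iv) We have $z^*=\binom{r+a-1}r-c(1)>\binom{r+a-2}r$. Moreover, $\sigma(z)<\binom{r+a-1}a$ if and only if $z\le z^*$.
\end{fact}

\begin{proof}
Parts (i)--(iii) follow from the definition of the order and Pascal's identity. For (iv), each $a$-subset of $[r+a-1]$ lies in exactly $c(1)$ of the $r$-subsets, and the $r$-subsets containing the last $a$ points come last.
\end{proof}

The next two lemmas are proved in Section \ref{sec3}.

\begin{lemma}\label{shadow}
Let $\m D$ be a family of $\mu\ge2$ sets of size $r$ whose union has $r+i$ points. If $i>j:=j(\mu-1)$, then
\[
|\partial\m D|\ge\sigma(\mu-1)+c(i-j).
\]
\end{lemma}

\begin{lemma}\label{growth}
If $z\le z^*$ and $j(z)>j\ge0$, then
\[
\lambda(z)\ge\lambda\Bigl(\tbinom{r+j}r\Bigr)+(j(z)-j)(c(1)-1).
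\]
\end{lemma}

For the rest of this section, $\m H$ is intersecting and $1$ is a point of maximum degree. Let $\m B$ be the family of members avoiding $1$, and let $\mu=|\m B|=\gamma(\m H)$. When $\mu\ge1$, let $T$ be the intersection of all members of $\m B$, and put $t=|T|$ and $i=k-t$. Let $\m D$ consist of the complements in $[2,n]$ of the members of $\m B$. It is a family of $\mu$ sets of size $r$, and its union has $r+i$ points.

Write $\df(\m H)=\binom{n-1}{k-1}-|\m H|$. A set $\{1\}\cup A$ meets all members of $\m B$ exactly when $A\notin\partial\m D$. Therefore
\begin{equation}\label{basic}
\Delta(\m H)\le\binom{n-1}{k-1}-|\partial\m D|,\qquad \df(\m H)\ge|\partial\m D|-\mu\ge\lambda(\mu),
\end{equation}
and $\df(\m H)=|\partial\m D|-\mu$ if and only if $\m H=\m F(\m B)$.

The complements of the members of $\m L(z)$ form a copy of $\m C_r(z)$. Hence $u(z)=k-j(z)$, $\df(\m J_l)=\lambda(l)$, and
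\[
h(y)=\binom{n-1}{k-1}-\lambda^*(y),\qquad\text{where }\lambda^*(y)=\min_{y\le z\le z^*}\lambda(z).
\]
By Fact \ref{num}(ii) and Lemma \ref{growth}, $\lambda^*(y)=\lambda(y)$ for $1\le y\le a-1$. Since $r+a-2=n-4$, Theorem \ref{frankl} and \eqref{basic} give
\begin{equation}\label{big}
\df(\m H)\ge\lambda\Bigl(\tbinom{r+a-2}r\Bigr)\quad\text{whenever }\mu>z^*.
\end{equation}

\begin{fact}\label{maxl}
Let $\m M\subseteq\binom{[2,n]}k$ be intersecting.\\
(i) If $|\m M|\le k-1$, then $\m F(\m M)$ is maximal. So is every $\m G_u$.\\
(ii) Let $x\ne1$ and $|\m M|\le z^*+1$. If the members of $\m M$ have a common point $v\ne x$, then $x$ has smaller degree than $1$ in $\m F(\m M)$.
\end{fact}

\begin{proof}
(i) No set containing $1$ can be added. Let $B\notin\m M$ avoid $1$. Choose a point of $M\setminus B$ for every $M\in\m M$; for $\m G_u$, choose one point of $[2,u+1]\setminus B$. Together with $1$, these points extend to a member disjoint from $B$.

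(ii) All $\binom{n-3}{k-2}>z^*+1$ sets containing $1$ and $v$ but not $x$ are members. At most $|\m M|$ members contain $x$ but not $1$.
\end{proof}

\begin{lemma}\label{size}
Suppose that $\m H$ is not a subfamily of $\m G_2$. If $t\ge2$, then $\mu\le z^*$. If $t=1$, then $\mu\le z^*+1$.
\end{lemma}

\begin{proof}
If $t\ge3$, then $\mu\le\binom{r+a-2}r<z^*$.

Let $t=2$. As $\m H$ is not a subfamily of $\m G_2$, some member contains $1$ and avoids $T$. So some $a$-subset of the $(r+a-1)$-point union of $\m D$ is not in $\partial\m D$. Fact \ref{num}(iv) gives $\mu\le z^*$.

Let $T=\{x\}$. The degree of $1$ is at least that of $x$, so at least $\mu$ members contain $1$ but not $x$. Thus $\mu\le\binom{r+a}a-|\partial\m D|$. Suppose that $\mu-1>z^*$. Then
\[
|\partial\m D|\ge\binom{r+a-1}a+c(1).
\]
If $j(\mu-1)=a-1$, this follows from Lemma \ref{shadow} and Fact \ref{num}(iv), since $i=a$. If $j(\mu-1)\ge a$, it follows from the Kruskal--Katona theorem and Fact \ref{num}(i). Hence $\mu\le\binom{r+a-1}{a-1}-c(1)=z^*$, a contradiction.
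\end{proof}

\subsection{Quantitative Part of Theorem \ref{main}}

Let $\m H$ satisfy the hypotheses. If $t\ge k-1$, then $\m H$ is a subfamily of $\m J_\mu$ (for $\mu\le k-1$) or of $\m G_{k-1}$ (for $\mu\ge k$). So $i\ge2$. Inequality \eqref{mainbd} reads
\begin{equation}\label{goal}
\df(\m H)\ge\lambda(m-1)+c(1)-1.
\end{equation}

{\it Case 1: $\mu\le r+2$.} Here $j(\mu-1)=1$, so Lemma \ref{shadow} gives
\[
\df(\m H)\ge\lambda(\mu-1)+c(i-1)-1.
\]
As $m-1\le a-1$, Fact \ref{num}(ii) and (iii) give \eqref{goal}. If $m\le k-2$, then equality forces $\mu=m$, $i=2$ and $\m H=\m F(\m B)$.

\medskip
{\it Case 2: $\mu>r+2$.} We show that
\begin{equation}\label{goal2}
\df(\m H)\ge\lambda(r+1)+c(1)-1.
\end{equation}
Since $\lambda(r+1)=\lambda(a-1)$, this gives \eqref{goal}, with strict inequality if $m\le k-2$.

If $\mu\le z^*$, then \eqref{goal2} follows from \eqref{basic} and Lemma \ref{growth} with $j=1$. If $\mu>z^*$ and $k\ge5$, it follows from \eqref{big} and Lemma \ref{growth}, because $a-2\ge2$.

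It remains to treat $k=4$ and $\mu>z^*=3r$. By Lemma \ref{size}, either $t=0$, or $t=1$ and $\mu-1=z^*$.

Suppose first that $\mu-1\le(r+1)^2=\binom{r+2}2+\binom{r+1}2$. The inclusion graph between the $(r-1)$-subsets and the $2$-subsets of $[r+1]$ is regular. So $\sigma'(y)\ge y$ for $y\le\binom{r+1}2$, and Fact \ref{num}(i) with $j=2,3$ gives $\lambda(\mu-1)\ge\lambda(r+1)$. Also $j(\mu-1)<i$: if $t=1$ then $j(\mu-1)=2$ and $i=3$, and if $t=0$ then $j(\mu-1)\le3$ and $i=4$. Lemma \ref{shadow} now gives \eqref{goal2}.

Suppose next that $\mu-1>(r+1)^2$, so that $t=0$. Some at most five members of $\m B$ have no common point. Extend them to a subfamily of $\m B$ with $(r+1)^2+2$ members, and apply Lemma \ref{shadow} to their complements. We get
\[
|\partial\m D|\ge\sigma\bigl((r+1)^2+1\bigr)+c(1)=\binom{r+2}3+\binom{r+1}2+(r-2)+\binom{r-1}2.
\]
By \eqref{basic}, $\Delta(\m H)\le4r+5=4n-15$. Therefore
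\[
|\m H|\le\frac{n\Delta(\m H)}4\le n^2-\frac{15n}4<n^2-3n-5 .
\]
The last expression is the right side of \eqref{mainbd} for $k=4$ and $m=3$. This proves \eqref{mainbd}.

\subsection{Uniqueness Part of Theorem \ref{main}}

By the previous subsection, an extremal family for $m\le k-2$ is isomorphic to $\m R(\Gamma)$, where $\Gamma$ has $m$ edges and is not a star. Let $\Gamma$ be any such graph, with $3\le m\le k-1$. Its vertex set $[k,n]$ has $r+2$ points, and $\partial\m D$ consists of the $a$-subsets that miss some edge. Equality in \eqref{mainbd} means that
\begin{equation}\label{eq}
|\partial\m D|=\beta_0+\dots+\beta_{m-2}+\beta_1 .
\end{equation}

Let $x$ be a vertex of maximum degree $p$, and put $q=m-p\ge1$. Split $\partial\m D$ into three classes.
\begin{itemize}
\item[(a)] Sets missing an edge at $x$. There are $\sigma(p)=\beta_0+\dots+\beta_{p-1}$ of them.
\item[(b)] Sets containing $x$. There are at least $\sigma'(q)=\beta_1+\dots+\beta_q$ of them, with equality if the $q$ edges avoiding $x$ form a star.
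\item[(c)] Sets avoiding $x$ and containing all neighbours of $x$. As $p\le a\le r-1$, this class is non-empty exactly when some edge contains no neighbour of $x$.
\end{itemize}
Counting (a) and (b), the left side of \eqref{eq} minus the right side is at least
\[
(\beta_2+\dots+\beta_q)-(\beta_p+\dots+\beta_{p+q-2}).
\]

Suppose that $p\ge2$. This difference is non-negative, and it is positive if $p\ge3$ and $q\ge2$. So \eqref{eq} forces $q=1$ or $p=2$, and it forces every edge to contain a neighbour of $x$. If $q=1$, then $\Gamma$ is $S_m^+$ or $S_m^-$. If $p=2$ and $q\ge2$, then each of the two neighbours of $x$ lies in exactly one further edge, and $q=2$. Thus $\Gamma$ is $C_4$ or a path with four edges. The path is excluded by taking $x$ to be a neighbour of an end vertex, since class (c) is then non-empty.

Suppose that $p=1$, and let $xx'$ and $yy'$ be two edges. Replacing $yy'$ by $xy'$ is a shift of $\m D$, so it does not enlarge $\partial\m D$. The new graph has $p=2$ and a non-empty class (c). Hence \eqref{eq} fails.

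Conversely, the same count gives \eqref{eq} for $S_m^+$, $S_m^-$ and, when $m=4$, for $C_4$. By Fact \ref{maxl}, the corresponding families $\m R(\Gamma)$ are maximal, and $1$ is their only point of maximum degree. They have diversity $m$ and $t=k-2$. So they are not isomorphic to any $\m J_l$, to $\m G_{k-1}$, or to $\m G_2$ (which has three points of maximum degree). Being maximal, they are not subfamilies of these either. This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
If $\gamma(\m H)\le2$, then $\m H\subseteq\m F(\m B)$, which is $\m J_0$, $\m J_1$, $\m J_2$ or some $\m K_i$. Otherwise apply Theorem \ref{main} with $m=3$.

The listed families are maximal by Fact \ref{maxl}(i). In each of them except $\m G_2$, the point $1$ is the only point of maximum degree. This is Fact \ref{maxl}(ii), except for the common point $x$ of the two sets defining $\m K_{k-1}$. In that case at least $\binom{n-4}{k-3}>2$ members contain $1$ but not $x$. So the families are pairwise non-isomorphic.

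It remains to count those larger than $\rho$. We have
\begin{align*}
|\m J_3|-\rho&=\beta_1-\beta_2>0,&|\m K_2|-\rho&=\beta_2-1>0,\\
|\m J_{k-1}|-\rho&=\tbinom{r-1}{a-1}-\tbinom{r-1}{a-2}+a-2,&|\m K_i|-\rho&\ge\tbinom{r-1}{a-1}\tfrac{2a-r}a-1 .
\end{align*}
If $n\ge3k-3$, then $r\ge2a-2$ and $|\m J_{k-1}|>\rho$. So $\m J_0,\dots,\m J_{k-1},\m G_{k-1},\m K_2$ all exceed $\rho$. If $n\le3k-4$, then $2a-r\ge3$ and $\binom{r-1}{a-1}\ge a$. So $\m J_0,\dots,\m J_3,\m K_2,\dots,\m K_{k-1}$ all exceed $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

\begin{lemma}\label{joint}
Let $2\le m\le\mu\le z^*+1$ and $j=j(m-1)<i$. If $j(\mu-1)<i$ or $\mu\le z^*$, then
\[
\df(\m H)\ge\lambda^*(m-1)+c(i-j)-1.
\]
\end{lemma}

\begin{proof}
Put $j'=j(\mu-1)$, so that $j\le j'\le j(\mu)\le i$. If $j'=j$, the claim is immediate from Lemma \ref{shadow}. Otherwise $m-1\le\binom{r+j}r\le z^*$, and so $\lambda\bigl(\binom{r+j}r\bigr)\ge\lambda^*(m-1)$.

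If $j<j'<i$, then Lemmas \ref{shadow} and \ref{growth} give
\[
\df(\m H)\ge\lambda^*(m-1)+(j'-j)(c(1)-1)+c(i-j')-1.
\]
If $j'=i$, then $\mu\le z^*$, and Lemma \ref{growth} gives
\[
\df(\m H)\ge\lambda(\mu)\ge\lambda^*(m-1)+(i-j)(c(1)-1).
\]
In both cases the claim follows from Fact \ref{num}(iii).
\end{proof}

In Theorem \ref{two} we have $j=j(m-1)=k-u$ and $i-j=u-t\ge1$. If $t\ge2$, then $\mu\le z^*$ by Lemma \ref{size}. If $t=1$, then $\mu-1\le z^*$, and so $j(\mu-1)\le a-1<i$. Thus Lemma \ref{joint} gives the upper bound.

For sharpness, choose $z\in[m-1,z^*]$ with $\lambda(z)=\lambda^*(m-1)$. By Lemma \ref{growth} we may assume that $j(z)=j$. Then the members of $\m L(z)$ have $u$ common points. Let $W$ be a set of $u-t$ of them. Take $L\in\m L(z)$ and replace $W$ by $u-t$ points of $[2,n]\setminus L$, obtaining a set $B_0$. Let $\m B=\m L(z)\cup\{B_0\}$.

The family $\m B$ has $z+1\ge m$ members, and their intersection $T$ has $t$ points. The $a$-subsets of the complement of $B_0$ that are new in the shadow are exactly those meeting $W$. Hence $|\partial\m D|=\sigma(z)+c(u-t)$, and $\m F(\m B)$ has the stated size. To check the hypotheses we use
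\begin{equation}\label{room}
\sigma(z)+c(a-1-j)\le\binom{r+a-1}a-1.
\end{equation}
For $j=a-1$ this is Fact \ref{num}(iv). For $j<a-1$ it holds because $\sigma(z)\le\binom{r+j}a$, and $\binom{r+a-1}a-\binom{r+j}a$ is a sum of $a-1-j$ terms that each exceed $c(1)$.

By Fact \ref{maxl}(ii), a point $x\ne1$ has smaller degree than $1$ unless $T=\{x\}$. In that case $u-t=a-j$. By \eqref{room}, the number of members containing $1$ but not $x$ is
\[
\binom{r+a}a-\sigma(z)-c(a-j)\ge\binom{r+a-1}{a-1}+1-c(1)=z^*+1\ge|\m B|.
\]
So $1$ is a point of maximum degree.

Finally, suppose that $\m F(\m B)$ is a subfamily of $\m G_2$. Then every member meets some fixed $3$-set $C$ in at least two points. For $v\in T$, all $k$-sets containing $1$ and $v$ are members, so $\{1\}\cup T\subseteq C$. Every member of $\m B$ contains $C\setminus\{1\}$, so $T=C\setminus\{1\}$. Thus $t=2$ and $u-t=a-1-j$. By \eqref{room}, some member contains $1$ and avoids $T$, a contradiction. Theorem \ref{two} is proved.

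\begin{remark}\label{rem}\rm
Theorem \ref{two} leaves no other case with $t\ge1$. Lemma \ref{size} rules out $m>z^*+1$, and $t>u$ is impossible since $\mu\le\binom{r+k-t}r$. If $t=u$, then $\mu\le z^*$ and \eqref{basic} gives $|\m H|\le h(m)$. Whenever this case occurs, the bound is attained by $\m F(\m L(z))$ for a suitable $z$ with $j(z)=j$.

The construction above with $z=r+1$ and $t=k-2$ gives a family of diversity $n-k+1$ that attains \eqref{mainbd} for $m=k-1$.
\end{remark}

\subsection{Proof of Theorem \ref{three}}

We begin with sharpness. Let
\[
\m B_m=\{[2,k]\cup\{x\}:x\in[k+1,k+m-1]\}\cup\{[k+1,2k]\}.
\]
This family is intersecting and has no common point. Every $k$-set that contains $1$ and meets both $[2,k]$ and $[k+1,2k]$ lies in $\m F(\m B_m)$. It follows that $\tau(\m F(\m B_m))\ge3$. It also follows that, for each $x\ne1$, at least $\binom{n-4}{k-3}>m$ members contain $1$ but not $x$, so the diversity is $m$. As in the previous subsection,
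\[
\df(\m F(\m B_m))=\lambda(m-1)+c(a)-1,
\]
which is the stated bound.

Now let $\tau(\m H)\ge3$, so that $t=0$ and $i=a+1$. If $\mu\le z^*+1$, Lemma \ref{joint} with $j=1$ gives the result. So let $\mu\ge z^*+2$. It suffices to prove that $|\m H|\le|\m F(\m B_{k-1})|$, that is,
\[
\df(\m H)\ge\lambda(r+1)+c(a)-1 .
\]
Put $d=n-2k=r-a$.

\medskip
{\it Case 1: $d\le k^3/9$.} By \eqref{big} and Fact \ref{num}(i),
\[
\df(\m H)-\lambda(r+1)\ge\sum_{l=1}^{a-3}\left[\binom{r+l}{a-1}-\binom{r+l}{r-1}\right].
\]
The ratio $\binom N{r-1}/\binom N{a-1}$ increases with $N\ge r-1$, and equals $\frac{a-1}{r-1}$ at $N=r+a-3$. Moreover,
\[
\binom{r+l}{a-1}\ge\binom{r-1}{a-1}+(l+1)\binom{r-1}{a-2}=c(1)\Bigl(1+\frac{(l+1)(a-1)}{d+1}\Bigr).
\]
So the sum is at least
\[
c(1)\,\frac{d(a-3)}{d+a-1}\Bigl(1+\frac{a(a-1)}{2(d+1)}\Bigr).
\]
This is at least $a\,c(1)\ge c(a)$ provided that
\[
a(a-1)\Bigl(\frac{(a-3)d}{2(d+1)}-1\Bigr)\ge3d .
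\]
The left side is concave in $d$, and the inequality holds at $d=1$. At $d=k^3/9$ the left side is at least $\frac12(k-1)(k-2)(k-7)$, which is at least $k^3/3$ for $k\ge32$. So the inequality holds throughout the range.

\medskip
{\it Case 2: $d>k^3/9$.} Put $X=\binom{n-3}{k-3}$. Some at most $k+1$ members of $\m B$ have no common point. Extend them to $z^*+2$ members. Lemma \ref{shadow} and Fact \ref{num}(iv) give $|\partial\m D|\ge\binom{n-3}{k-1}+c(2)$. Hence
\[
\Delta(\m H)\le\binom{n-2}{k-2}-\binom{n-k-2}{k-2}+\binom{n-3}{k-2}-\binom{n-k-3}{k-2}\le2kX.
\]
If $\tau(\m H)\le6$, then $|\m H|\le6\Delta(\m H)\le12kX$.

If $\tau(\m H)\ge7$, we use the usual branching argument. Every set of at most six points is missed by some member, and every member of $\m H$ contains one of the $k$ points of that member. After seven steps, every member of $\m H$ contains one of at most $k^7$ sets of size $7$. Thus
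\[
|\m H|\le k^7\binom{n-7}{k-7}\le k^7(k/n)^4X\le\frac{9^4}kX\le12kX .
\]
On the other hand,
\[
|\m F(\m B_{k-1})|\ge k(k-1)\binom{n-2k}{k-3}\ge k(k-1)\Bigl(1-\frac{2k^2}n\Bigr)X\ge(k-1)(k-18)X\ge12kX .
\]
Theorem \ref{three} is proved.

\section{Proofs of Lemma \ref{shadow} and Lemma \ref{growth}}\label{sec3}

\subsection{Proof of Lemma \ref{shadow}}

\begin{clm}\label{glue}
Let $y,\delta\ge1$. Then\\
(i) $\sigma'(y+\delta)\le\sigma'(y)+\sigma'(\delta)-\binom{r-2}{a-1}$;\\
(ii) $\sigma'(y+\delta-1)\le\sigma'(y)+\sigma'(\delta)-c(1)$;\\
(iii) $\sigma(y+\delta)\le\sigma(y)+\sigma'(\delta)$, provided that $\delta\le\max\bigl\{r,\frac{yr}{j(y)+1}\bigr\}$.
\end{clm}

\begin{proof}
By the Kruskal--Katona theorem, it suffices in each case to construct a family of the right size whose shadow obeys the bound.

For (i), take copies of $\m C_{r-1}(y)$ and $\m C_{r-1}(\delta)$ whose ground sets meet exactly in an $(r-2)$-set lying in a member of each. For (ii), let the ground sets meet exactly in a common member.

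For (iii), note that each $(r-1)$-set lies in at most $j(y)+1$ members of $\m C_r(y)$. So the $(r-1)$-shadow of $\m C_r(y)$ has at least $\max\{r,yr/(j(y)+1)\}$ members. It is an initial segment, so it contains $\m C_{r-1}(\delta)$. Add one new point to all members of $\m C_{r-1}(\delta)$, and adjoin the resulting sets to $\m C_r(y)$.
\end{proof}

We prove the lemma by induction on $\mu$. Fix $\mu$ and $i$. Among the families with these parameters and the smallest shadow, choose $\m D$ so that the minimum degree $\delta$ of a point of its union is as small as possible.

Let $x$ have degree $\delta$. Let $\m D_0$ consist of the members containing $x$, and put $\m D_1=\m D\setminus\m D_0$. Since $\mu\ge2$, we have $\delta<\mu$, so $\m D_1$ is non-empty. Let $W$ be the set of points covered by $\m D$ but not by $\m D_1$, and put $w=|W|$. Then $x\in W$. By the minimality of $\delta$, every point of $W$ lies in all members of $\m D_0$.

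\begin{clm}\label{one}
Either $\delta=1$ or $w=1$.
\end{clm}

\begin{proof}
Suppose that $\delta\ge2$ and $x'\in W\setminus\{x\}$. Choose a point $v$ lying in some but not all members of $\m D_0$. In each member of $\m D_0$ avoiding $v$, replace $x$ by $v$. The new sets contain $x'$ but not $x$, so they are not in $\m D$. Thus the operation is a shift, and it does not enlarge the shadow. The union is unchanged, because $x$ remains in the members of $\m D_0$ that contain $v$. But the degree of $x$ has dropped, contrary to the choice of $\m D$.
\end{proof}

No $a$-set meeting $W$ lies in $\partial\m D_1$. At least $\sigma'(\delta)$ sets of $\partial\m D$ contain $x$. A fixed member of $\m D_0$ has $c(w)-c(1)$ subsets of size $a$ that meet $W$ and avoid $x$. Hence
\begin{equation}\label{split}
|\partial\m D|\ge|\partial\m D_1|+\sigma'(\delta)+c(w)-c(1).
\end{equation}
Put $y=\mu-\delta-1$. Then $\m D_1$ has $y+1$ members, and its union has $r+i-w$ points.

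\medskip
{\it Case 1: $y=0$.} Here $w=i$. If $\delta=1$, then $\mu=2$. If $w=1$, then $j<i=1$, and again $\mu=2$. So $\delta=1$ and $j=0$, and \eqref{split} gives $|\partial\m D|\ge\sigma(1)+c(i)$, as required. This includes the base of the induction.

\medskip
{\it Case 2: $y\ge1$ and $i-w\le j(y)$.} Since $j(y)\le j(y+1)\le i-w$, these three numbers are equal. They also equal $j$. Indeed, if $\delta=1$ then $y+1=\mu-1$, and if $w=1$ then $i-w\ge j\ge j(y)$.

As $\mu-1\ge2$, we have $j\ge1$. Fact \ref{num}(i) and Claim \ref{glue}(ii) give
\[
\sigma(\mu-1)\le\sigma(y+1)+\sigma'(\delta)-c(1).
\]
Since $|\partial\m D_1|\ge\sigma(y+1)$ and $w=i-j$, the lemma follows from \eqref{split}.

\medskip
{\it Case 3: $y\ge1$ and $i-w>j(y)$.} By induction, $|\partial\m D_1|\ge\sigma(y)+c(i-w-j(y))$. By concavity, $c(\alpha)+c(w)-c(1)\ge c(\alpha+w-1)$ for $\alpha\ge1$. So \eqref{split} gives
\begin{equation}\label{last}
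|\partial\m D|\ge\sigma(y)+\sigma'(\delta)+c(i-j(y)-1).
\end{equation}

Suppose that $j(y)=j$. Then $j\ge1$ and $i-j\ge2$. Fact \ref{num}(i) and Claim \ref{glue}(i) give
\[
\sigma(y)+\sigma'(\delta)\ge\sigma(\mu-1)+\binom{r-2}{a-1}.
\]
By Fact \ref{num}(iii), $c(i-j)-c(i-j-1)\le\binom{r-2}{a-1}$. So the lemma follows from \eqref{last}.

Suppose that $j(y)<j$. Then $c(i-j(y)-1)\ge c(i-j)$, so it suffices to check the condition of Claim \ref{glue}(iii). We may assume that $\delta>r$. Summing degrees gives
\[
\delta(r+i)\le\mu r=(y+\delta+1)r,
\]
so $\delta i\le yr+r<yr+\delta$. Since $i-1\ge j(y)+1$, we get $\delta<yr/(j(y)+1)$. This completes the proof of Lemma \ref{shadow}.

\subsection{Proof of Lemma \ref{growth}}

By iteration, it suffices to treat $j(z)=j+1$. Since $z\le z^*$, we have $j\le a-2$. Write $z=\binom{r+j}r+y$ with $y\ge1$. By Fact \ref{num}(i),
\[
\lambda(z)-\lambda\Bigl(\tbinom{r+j}r\Bigr)=\sigma'(y)-y .
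\]
The family $\m C_{r-1}(y)$ lives on $[r+j]$, which is a subset of $V=[r+a-2]$. Let $\m A$ consist of the complements in $V$ of its members. Let $\m A'$ consist of the $(a-1)$-subsets of $V$ contained in none of its members. Both families are $(a-1)$-uniform, and every member of $\m A$ meets every member of $\m A'$.

The family $\m A'$ is non-empty. If $j<a-2$, it contains every $(a-1)$-set through the point $r+a-2$. If $j=a-2$, this follows from Fact \ref{num}(i) and (iv). Theorem \ref{cross} now gives
\[
y+\binom{|V|}{a-1}-\sigma'(y)\le\binom{|V|}{a-1}-\binom{r-1}{a-1}+1,
\]
that is, $\sigma'(y)-y\ge c(1)-1$. This completes the proof of Lemma \ref{growth}.

\section{Concluding remarks}

We do not expect a closed list of all levels. For every graph $\Gamma$ whose edges span at most $k-1$ vertices, the family $\m R(\Gamma)$ is maximal, by the argument of Fact \ref{maxl}(i). Its size is
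\[
\binom{n-1}{k-1}-\binom{n-k+1}{k-1}+|E(\Gamma)|+N(\Gamma),
\]
where $N(\Gamma)$ is the number of $(k-1)$-subsets of $[k,n]$ that meet every edge. A complete ranking would therefore have to compare the numbers of vertex covers of arbitrary graphs.

Two problems are left open. First, we have not classified the extremal families in Theorem \ref{main} for $m=k-1$ (the only case when $k=4$), or in Theorems \ref{two} and \ref{three}. Second, it would be interesting to prove Theorem \ref{three} for all $k\ge4$, and to find the largest intersecting family with covering number at least three when the prescribed diversity is at least $k$.

\begin{thebibliography}{99}

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, {\it Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{F87} P. Frankl, Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree, {\it J. Combin. Theory Ser. A} 46 (1987), 252--263.

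\bibitem{Fshift} P. Frankl, The shifting technique in extremal set theory, in: {\it Surveys in Combinatorics 1987}, Cambridge Univ. Press, 81--110.

\bibitem{F24} P. Frankl, On the maximum of the sum of the sizes of non-trivial cross-intersecting families, {\it Combinatorica} 44 (2024), 15--35.

\bibitem{FW} P. Frankl and J. Wang, Intersecting families with covering number three II, arXiv:2605.08603.

\bibitem{GXZ} G. Ge, Z. Xu and X. Zhao, Algebraic approach to stability results for Erd\H{o}s--Ko--Rado theorem, arXiv:2410.22676.

\bibitem{HK} J. Han and Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, {\it Proc. Amer. Math. Soc.} 145 (2017), 73--87.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, {\it Quart. J. Math. Oxford} 18 (1967), 369--384.

\bibitem{HuK} Y. Huang and A. Kupavskii, Structure and properties of large cross-intersecting families, arXiv:2606.20085.

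\bibitem{HP} Y. Huang and Y. Peng, Stability of intersecting families, arXiv:2205.05394.

\bibitem{Ka} G. O. H. Katona, A theorem of finite sets, in: {\it Theory of Graphs} (Tihany, 1966), Akad\'emiai Kiad\'o, 1968, 187--207.

\bibitem{KM} A. Kostochka and D. Mubayi, The structure of large intersecting families, {\it Proc. Amer. Math. Soc.} 145 (2017), 2311--2321.

\bibitem{Kr} J. B. Kruskal, The number of simplices in a complex, in: {\it Mathematical Optimization Techniques}, Univ. of California Press, 1963, 251--278.

\bibitem{K18} A. Kupavskii, Structure and properties of large intersecting families, arXiv:1810.00920.

\bibitem{K24} A. Kupavskii, Structure of non-trivial intersecting families, arXiv:2412.07974.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Regular bipartite graphs and intersecting families, {\it J. Combin. Theory Ser. A} 155 (2018), 180--189.

\bibitem{Mors} M. M\"ors, A generalization of a theorem of Kruskal, {\it Graphs Combin.} 1 (1985), 167--183.

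\bibitem{Z} H. Zhang, Large maximal intersecting families with covering number at least three, arXiv:2611.00149.

\end{thebibliography}

\end{document}
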